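\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fo}{\mathcal{F}_0}
\newcommand{\nL}{\nabla_{\!\Lambda}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The convergence of discrete harmonic functions\\ on nonorthogonal quadrilateral lattices}
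\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the Dirichlet problem for real parts of discrete holomorphic functions on planar quadrilateral lattices whose diagonals need not be orthogonal. On such lattices the maximum principle fails. We prove that the discrete solutions nevertheless converge uniformly to the continuous one, which solves a problem posed by Skopenkov. It suffices that the angles between diagonals are bounded from below and that vertex degrees and ratios of diagonals are bounded from above. For Lipschitz boundary values on any bounded simply connected domain, the error is $O(\sqrt{h+\delta})$, where $h$ is the mesh size and $\delta$ the distance between the boundaries, and this order is optimal. On uniform lattices we obtain a maximum principle up to a constant factor, and hence convergence for all continuous boundary values. The angle condition alone gives uniform convergence of local means. An example shows that, unlike orthogonality, it does not give uniform convergence at the vertices.
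\end{abstract}

\raggedbottom
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}\label{sec:intro}

A basic test for any discretization of complex analysis is whether the solutions of its Dirichlet problem approximate harmonic functions. For the square lattice, this goes back to Courant, Friedrichs, and Lewy \cite{CFL28}. Chelkak and Smirnov treated rhombic lattices \cite{ChSm11}, and Smirnov asked for a convergent theory on more general graphs \cite{Sm10}. A natural candidate is available on every lattice of quadrilaterals: following Mercat \cite{Me08}, a function is called discrete holomorphic if its difference quotients along the two diagonals of each face agree.

Skopenkov showed that the Dirichlet problem for the real part of such a function always has a unique solution \cite{Sk13}. He proved uniform convergence for nondegenerate uniform lattices with \textit{orthogonal} diagonals. Werness replaced these regularity assumptions by a local condition \cite{We15}, and Gurel-Gurevich, Jerison, and Nachmias removed them altogether, with a logarithmic error bound \cite{GJN20}. Polynomial rates were then obtained by Bou-Rabee and Gwynne for solutions with bounded second derivatives \cite{BG24} and by Pechersky for H\"older boundary values \cite{Pe25}.

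All these results require orthogonality, which makes the discrete Laplacian the generator of a random walk. On a general lattice the conductances are complex, and the maximum principle fails \cite{Sk13}. Extending the convergence theorem to nonorthogonal lattices is Problem~5.9(1) of \cite{Sk13}. To our knowledge, it has remained open.

What is known without orthogonality concerns integral quantities. G\"unther proved the convergence of discrete period matrices on general quadrangulations \cite{Gu23}. His idea is to regard a discrete function as a nonconforming finite element. The jumps across the edges then produce a consistency error that is small by cancellation, and Strang's second lemma \cite{Br07} yields convergence of the energy. In numerical analysis, Domelevo and Omnes had used a nonconforming interpretation to prove $H^1$ and $L^2$ error estimates for the corresponding finite volume scheme \cite{DO05}. The statements on uniform convergence in \cite{Gu23} are again restricted to orthogonal diagonals.

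In this paper we solve Skopenkov's problem by using G\"unther's consistency argument locally and on all scales. Suppose that the diagonals of each face meet at an angle of at least $\phi$. Let $h$ be the largest diameter of a face, and let $\delta$ be the Hausdorff distance between the boundary of the lattice and that of a bounded simply connected domain $\Omega$. Our main result, Theorem~\ref{th:main}, states that the discrete and continuous solutions with boundary values $g$ satisfy
\[
|u-U|\leq C_\phi\Lip(g)\sqrt{\diam\Omega}\,\Bigl(\sqrt{hK\log(2K)}+\sqrt{\delta}\Bigr)
\]
at all vertices in $\overline\Omega$. Here $K$ is the largest vertex degree, each face being weighted by the ratio of its diagonals. It is bounded under the regularity assumptions of Skopenkov, of Werness, and of G\"unther. Faces may be nonconvex and of very different sizes. Under Skopenkov's assumptions we also prove a weak maximum principle, analogous to that of Schatz for conforming finite elements \cite{Sch80}. Finally, we show that some control of $K$ is necessary. So the theorem of \cite{GJN20} becomes false if orthogonality is replaced by a lower bound on the angles, and we obtain a divergent sequence as requested in Problem~5.11 of \cite{Sk13}.

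Chapter~\ref{sec:basic} contains the definitions. In Chapter~\ref{sec:means} we prove uniform convergence of local means under the angle condition alone. In Chapter~\ref{sec:vertices} we pass to the values at the vertices and construct the divergent sequence. Chapter~\ref{sec:conclusion} collects the remaining questions.

\section{Discrete harmonic functions on quadrilateral lattices}\label{sec:basic}

Section~\ref{sec:lattices} describes the lattices and our geometric conditions, and Section~\ref{sec:dirichlet} recalls the Dirichlet problem. We identify $\R^2$ with $\C$ and write $B(x,s)$ for the open disk of radius $s$ around $x$.

\subsection{Quadrilateral lattices}\label{sec:lattices}

\begin{definition}
A \textit{quadrilateral lattice} $\Lambda$ is a finite connected plane graph with straight edges whose bounded faces are simple, possibly nonconvex, quadrilaterals and whose outer face is bounded by a simple polygon. We denote by $D$ the open region inside this polygon.
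\end{definition}

The graph $\Lambda$ is bipartite, and we color its vertices black and white. The diagonals of the faces form a connected black graph $\Gamma$ and a connected white graph $\Gamma^*$. A diagonal that leaves its face is drawn as a broken line through the midpoint of the other diagonal, but lengths and directions always refer to the straight segment. Identifying all black boundary vertices turns $\Gamma$ into the planar dual $\Gamma_0$ of $\Gamma^*$. For a set $A$ of vertices of $\Gamma_0$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. We will use the usual duality between cuts and cycles:
\begin{itemize}
\item[($*$)] If $A$ and its complement in $\Gamma_0$ are nonempty and connected, then the edges dual to $\partial A$ form a simple cycle that separates these two sets.
\end{itemize}

For a face $Q$ with vertices $b_-,w_-,b_+,w_+$ in counterclockwise order, $b_\pm$ being black, we put
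\[e:=b_+-b_-,\qquad e^*:=w_+-w_-,\qquad \rho_e:=-ie^*/e.\]
We also write $e$ and $e^*$ for the corresponding edges of $\Gamma$ and $\Gamma^*$.

\begin{definition}
The lattice is \textit{$\phi$-transversal} if $|\arg\rho_e|\leq\pi/2-\phi$ for all faces, that is, if the lines of the diagonals meet at an angle of at least $\phi>0$. The \textit{weighted degree} of a black vertex is the sum of $|e^*|/|e|$ over the incident faces, and that of a white vertex is the sum of $|e|/|e^*|$. We denote the largest weighted degree by $K$. Note that $K\geq1$.

The lattice is \textit{$\kappa$-uniform} if it is $1/\kappa$-transversal, the ratios of the diagonals of each face are at most $\kappa$, and each disk whose radius is the maximal edge length contains at most $\kappa$ vertices.
\end{definition}

The nondegenerate uniform sequences of \cite{Sk13} are those that are $\kappa$-uniform for a fixed $\kappa$. For them, $K$ is bounded in terms of $\kappa$. A lower bound on the interior angles, as assumed in \cite{Gu23,We15}, also bounds $K$: it bounds the degrees and, by the law of sines, the ratios of diagonals.

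\subsection{The Dirichlet problem}\label{sec:dirichlet}

For a function $f$ on the vertices, let $\dd f(e):=f(b_+)-f(b_-)$ and $\dd f(e^*):=f(w_+)-f(w_-)$. If $f$ is real, its \textit{discrete gradient} on $Q$ is the vector whose scalar products with $e$ and $e^*$ are these two numbers. Explicitly,
\begin{equation}\label{eq:gradient}
\area(Q)\,\nL f=\frac i2\bigl(\dd f(e^*)\,e-\dd f(e)\,e^*\bigr).
\end{equation}
We regard $\nL f$ as a piecewise constant vector field that vanishes outside $D$, and we set
\[a(f,f'):=\int\nL f\cdot\nL f'.\]
This form is positive definite on the space $\Fo$ of real functions that vanish at all boundary vertices.

\begin{definition}
A real function $u$ is \textit{discrete harmonic} at an interior vertex $x$ if $a(u,\mathbf 1_x)=0$. The \textit{discrete solution} with boundary values $g$ is the unique function that agrees with $g$ at the boundary vertices and is discrete harmonic at all others. A complex function $F$ is \textit{discrete holomorphic} if $\dd F(e^*)=i\rho_e\,\dd F(e)$ on all faces.
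\end{definition}

This agrees with the definition in \cite{Sk13}. Indeed, by \eqref{eq:gradient}, harmonicity at $x$ means that $i\nL u$ has no circulation along the cycle of diagonals around $x$. So $u$ is discrete harmonic at all interior vertices if and only if $i\nL u=\nL u^*$ for some $u^*$, which says that $F=u+iu^*$ is discrete holomorphic. In this case
\begin{equation}\label{eq:kirchhoff}
|\dd F(e)|=|\nL u|\,|e|\qquad\text{and}\qquad\sum_{e=bb'}\rho_e\bigl(F(b')-F(b)\bigr)=0\quad\text{at each interior black vertex }b.
\end{equation}

For a bounded simply connected domain $\Omega$, let $U_\Omega$ be the continuous solution with boundary values $g$. We need Beurling's estimate \cite[Section~III.9]{GM05}: the harmonic measure of $\partial\Omega\setminus B(z,t)$ seen from $z\in\Omega$ is at most $C\sqrt{\dist(z,\partial\Omega)/t}$ with an absolute constant $C$. If $g:\C\to\R$ is Lipschitz, integration over $0<t<\diam\Omega$ gives
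\begin{equation}\label{eq:beurling}
|U_\Omega(z)-g(z)|\leq 2C\Lip(g)\sqrt{\dist(z,\partial\Omega)\diam\Omega}.
\end{equation}

\section{Convergence of local means}\label{sec:means}

In this chapter we assume only that $\Lambda$ is $\phi$-transversal. After explaining the strategy in Section~\ref{sec:notation}, we estimate the consistency error in Section~\ref{sec:consistency} and derive local energy estimates in Section~\ref{sec:poincare}. The central step is the substitute for the maximum principle in Section~\ref{sec:maximum}. The error estimate follows in Section~\ref{sec:meanconvergence}.

\subsection{Notation and strategy of proof}\label{sec:notation}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$ with a constant $C$ that depends only on $\phi$. Let $h$ be \textit{any} upper bound for the diameters of the faces. This freedom will be used in Section~\ref{sec:meanconvergence}. Let $d(z):=\dist(z,\C\setminus D)$, and let $\|\cdot\|_{x,s}$ be the norm of $L^2(B(x,s))$.

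For a real function $f$ on the vertices, we define two piecewise constant functions that vanish outside $D$. On each face, $\bar f$ is the mean of the four values of $f$, and $[f]$ is the largest of their absolute values. We put
\[
\loc f:=[f]+h|\nL f|,\qquad N_f(x,s):=\|\nL f\|_{x,s},\qquad M_h(f):=\sup_{x\in\C}h^{-1}\|\loc f\|_{x,h}.
\]
Covering by disks of radius $h$ shows that $\|\loc f\|_{x,s}\lesssim sM_h(f)$ for $s\geq h$.

By transversality, $\area(Q)$ is comparable to $|e||e^*|$, and $|\nL f|$ is comparable to $|\dd f(e)|/|e|+|\dd f(e^*)|/|e^*|$. A function $\psi$ on $\C$ is also regarded as a function on the vertices. If $\lambda_\psi(z)$ denotes its Lipschitz constant on the closed disk of radius $h$ around $z$, then comparing difference quotients gives, on $D$,
\begin{equation}\label{eq:leibniz}
|\nL(\psi f)-\psi\nL f|\lesssim\lambda_\psi\loc f\qquad\text{and}\qquad|\nL\psi-\nabla\psi|\lesssim h\lambda_{\nabla\psi}.
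\end{equation}

Let $\chi$ be $1$ on black and $-1$ on white vertices. Functions $c=c_1+\chi c_2$ with $c_1,c_2\in\R$ are called \textit{biconstant}. Their discrete gradient vanishes. There is a piecewise constant matrix field $S=O(1)$, zero outside $D$, such that
\[\nL(\chi f)=S\,\nL f\qquad\text{for all }f.\]

On large scales, a discrete harmonic function looks like $p+\chi q$ with slowly varying $p$ and $q$, which we will define by mollification. In the orthogonal case, mollified discrete harmonic functions are almost harmonic. Pechersky's proof \cite{Pe25}, which follows a strategy of Chelkak, rests on this fact. In our setting it is not available for $q$, because $S$ is not an isometry. We show instead that the gradient of $p$ is controlled by the local mean of the discrete gradient, and the gradient of $q$ by its local variance. This leads to separate energy inequalities for truncations of $p$ and $q$, in the spirit of De Giorgi \cite{DG57}. Both functions then satisfy a maximum principle up to errors that can be summed over all scales.

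\subsection{The consistency error}\label{sec:consistency}

The following lemma is a local form of the consistency estimate in \cite[Section~3.4]{Gu23}. As there, we integrate by parts on each face and let the contributions of the edges cancel. By doing so on signed triangles, we avoid any assumption on the interior angles.

\begin{lemma}\label{lem:consistency}
For $f\in\Fo$ and real $\psi\in C^1(\C)$,
\[\Bigl|\int\bigl(\psi\,\nL f+\bar f\,\nabla\psi\bigr)\Bigr|\lesssim h\int\lambda_\psi|\nL f|.\]
\end{lemma}

\begin{proof}
For a vertex $x$ of a face $Q$, let $n_{Q,x}$ be the winding number of the oriented triangle formed by the predecessor of $x$, by $x$, and by its successor. Then $n_{Q,b_-}+n_{Q,b_+}=n_{Q,w_-}+n_{Q,w_+}=\mathbf 1_Q$ almost everywhere. Hence $\hat f:=\frac12\sum_{Q,x}f(x)n_{Q,x}$ satisfies
\[\hat f-\bar f=\frac14\sum_Q\Bigl(\dd f(e)(n_{Q,b_+}-n_{Q,b_-})+\dd f(e^*)(n_{Q,w_+}-n_{Q,w_-})\Bigr).\]
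The triangles at $b_\pm$ have area at most $h|e^*|$, those at $w_\pm$ have area at most $h|e|$, and all lie in the convex hull of $Q$. Moreover,
\begin{equation}\label{eq:mass}
|\dd f(e)||e^*|+|\dd f(e^*)||e|\lesssim\area(Q)|\nL f|.
\end{equation}
So we may replace $\bar f$ by $\hat f$ in the claim.

By Green's formula, $\int n_{Q,x}\nabla\psi=-i\oint\psi\,dz$ along the triangle. The integrals along the edges of $\Lambda$ cancel when we sum over the faces around an interior vertex $x$, and $f(x)=0$ at the other vertices. Only the diagonals remain:
\[\int\hat f\,\nabla\psi=\frac i2\sum_Q\bigl(\dd f(e)\,e^*\psi_{e^*}-\dd f(e^*)\,e\,\psi_e\bigr),\]
where $\psi_e$ and $\psi_{e^*}$ are the means of $\psi$ over the straight diagonals. These means differ from $\psi(z)$ by at most $h\lambda_\psi(z)$ for every $z\in Q$. The claim follows from \eqref{eq:gradient} and \eqref{eq:mass}.
\end{proof}

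\subsection{Poincar\'e inequality and decay of energy}\label{sec:poincare}

\begin{lemma}\label{lem:poincare}
Let $f\in\Fo$, $x\in\C$, and $s\geq h$. There is a biconstant function $c$ such that
\[\|\loc{f-c}\|_{x,s}\lesssim sN_f(x,7s).\]
If $B(x,s)\not\subset D$, we can take $c=0$.
\end{lemma}

\begin{proof}
We may assume that $B(x,s)$ meets $D$. It suffices to estimate $[f-c]$ and to treat the black vertices. All vertices of faces meeting $B(x,s)$ lie in $B(x,2s)$. Call a path in $\Gamma$, possibly a single vertex, an \textit{escape path} if it starts in $B(x,2s)$ and ends on $\partial D$ or outside $B(x,6s)$. Define
\[c_+:=\max_\gamma\min_{b\in\gamma} f(b),\qquad c_-:=\min_\gamma\max_{b\in\gamma} f(b),\]
where $\gamma$ ranges over the escape paths.

We first show that $c_+-c_-\leq CN_f(x,7s)$. Let $c_-<t<c_+$ with $t\neq0$. By symmetry, we assume $t>0$. There are escape paths $\gamma_+$ with $f>t$ and $\gamma_-$ with $f<t$. The component of $\{f>t\}$ containing $\gamma_+$ has no boundary vertex. Let $A$ be the component of its complement in $\Gamma_0$ that contains $\gamma_-$. On each edge of $\partial A$, the level $t$ lies between the two values of $f$. By ($*$), the dual edges form a Jordan curve separating $\gamma_+$ from $\gamma_-$.

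This curve meets $B(x,2s)$, where both paths start. It encloses no boundary vertex, so the enclosed path ends outside $B(x,6s)$, and the curve leaves $B(x,6s)$. Its diagonals that belong to faces in the closure of $B(x,7s)$ therefore have total length at least $s$. Integrating over $t$ and using \eqref{eq:mass}, we obtain
\[s(c_+-c_-)\leq C\int_{B(x,7s)}|\nL f|\lesssim sN_f(x,7s).\]

Next, let $f_+$ equal $f-c_+$ on those components of $\{f>c_+\}$ in $\Gamma$ that have a vertex in $B(x,2s)$, and zero at all other vertices of $\Lambda$. These components contain no escape path. Hence $f_+$ belongs to $\Fo$ and vanishes outside $B(x,6s)$. Also, $|\dd f_+|\leq|\dd f|$. Lemma~\ref{lem:consistency} for $f_+^2$ and $\psi(z)=\re(z-x)$ gives
\[\int[f_+]^2\lesssim s\int|\nL(f_+^2)|\lesssim s\int[f_+]\,|\nL f_+|,\]
so that $\|[f_+]\|_{L^2}\lesssim sN_f(x,7s)$. The same holds for the function $f_-$ obtained from $c_--f$. At the black vertices in $B(x,2s)$ we have $c_--f_-\leq f\leq c_++f_+$. So any number between $c_-$ and $c_+$ can serve as the black value of $c$.

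If $B(x,s)\not\subset D$, then $B(x,2s)$ contains a black boundary vertex, and $c_-\leq0\leq c_+$.
\end{proof}

\begin{definition}
Fix a smooth radial probability density $j$ supported in $B(0,1/2)$. Let $j_s(z):=s^{-2}j(z/s)$ and $k_s:=j_s*j_s$. The \textit{local means} of $v\in\Fo$ at scale $s$ are
\[p_s:=k_s*\bar v\qquad\text{and}\qquad q_s:=k_s*\overline{\chi v}.\]
\end{definition}

Let $s\geq h$, and let $c=c_1+\chi c_2$ be given by Lemma~\ref{lem:poincare} for $v$. Both $|\bar v-c_1|$ and $|\overline{\chi v}-c_2|$ are at most $[v-c]$ on $B(x,s)$. Consequently, for $s/2\leq s'\leq s$,
\begin{align}
|p_s(x)-p_{s'}(x)|+s|\nabla p_s(x)|+s^2|\nabla^2p_s(x)|&\lesssim N_v(x,7s),\label{eq:means}\\
s^{-1}\|\loc{v-p_s(x)-\chi q_s(x)}\|_{x,s}&\lesssim N_v(x,7s),\label{eq:fluctuation}
\end{align}
and \eqref{eq:means} also holds for $q$. In particular,
\begin{equation}\label{eq:Mbound}
M_h(v)\lesssim\sup|p_h|+\sup|q_h|+\sup_xN_v(x,7h).
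\end{equation}

We also need a Caccioppoli inequality. Let $\eta\geq0$ be Lipschitz and $c$ biconstant. Since $\lambda_{\eta^2}\leq2\lambda_\eta(\eta+h\lambda_\eta)$ and $h|\nL v|\leq\loc{v-c}$, \eqref{eq:leibniz} and Young's inequality give
\begin{equation}\label{eq:caccioppoli}
\int\eta^2|\nL v|^2\lesssim\int\lambda_\eta^2\loc{v-c}^2+\bigl|a\bigl(v,\eta^2(v-c)\bigr)\bigr|.
\end{equation}

\begin{lemma}\label{lem:decay}
There is $\alpha=\alpha(\phi)\in(0,1)$ with the following property. If $v\in\Fo$ is discrete harmonic at all vertices with $d>21h$, then
\[N_v(x,s)\lesssim\bigl(s/d(x)\bigr)^\alpha M_h(v)\qquad\text{whenever }d(x)\geq100h\text{ and }h\leq s\leq d(x)/4.\]
\end{lemma}

\begin{proof}
For $s=d(x)/4$, apply \eqref{eq:caccioppoli} with $c=0$ and a cutoff function supported in $B(x,d(x)/2)$. The last term vanishes by harmonicity.

For smaller radii we use Widman's hole filling \cite{Wi71}. Let $10h\leq s\leq d(x)/16$, and let $\eta$ be a $1/s$-Lipschitz cutoff function that is $1$ on $B(x,2s)$ and $0$ outside $B(x,3s)$. Cover the annulus $1.9s\leq|z-x|\leq3.1s$, which contains the support of $\lambda_\eta$, by a chain of boundedly many disks of radius $s/10$. We choose their centers in the annulus and let consecutive disks overlap in a fixed proportion. Apply Lemma~\ref{lem:poincare} to each disk and compare the biconstant functions on the overlaps. This gives a single $c$ with
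\[\int\lambda_\eta^2\loc{v-c}^2\lesssim N_v(x,4s)^2-N_v(x,s)^2.\]
By \eqref{eq:caccioppoli}, $N_v(x,s)^2\leq\theta N_v(x,4s)^2$ for some $\theta=\theta(\phi)<1$. Iteration proves the lemma.
\end{proof}

\subsection{A maximum principle for local means}\label{sec:maximum}

\begin{lemma}\label{lem:layer}
Let $v$ be as in Lemma~\ref{lem:decay}, and let $m(r)$ be the supremum of $\max\{|p_h|,|q_h|\}$ over $\{d\leq r\}$. There are $A_0,\beta>0$ depending only on $\phi$ such that
\[m(2r)\leq m(r)+C(h/r)^\beta M_h(v)\qquad\text{for all }r\geq A_0h.\]
\end{lemma}

\begin{proof}
By scaling, we may assume that $r=1$, that $M_h(v)=1$, and that $h$ is small. We work at the intermediate scale $\ell:=\sqrt h$ and put $\tau:=\ell^\alpha$, so that $h/\ell=\ell\leq\tau$. In this proof, $p,q,j,k$ stand for $p_\ell,q_\ell,j_\ell,k_\ell$. Let
\[X:=\nL v,\qquad Z(z):=\ell^{-1}N_v(z,10\ell).\]
Let $y$ be either $p$ or $q$, and let $y_h$ be the corresponding mean at scale $h$. By Lemma~\ref{lem:decay} and \eqref{eq:means}, summed over dyadic scales, we have on $\{d\geq1/4\}$
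\begin{equation}\label{eq:y}
|y|\lesssim1,\qquad|y-y_h|\lesssim\tau,\qquad\lambda_y+\ell\lambda_{\nabla y}\lesssim Z\lesssim\tau/\ell.
\end{equation}
Comparing with the mean at scale $\max\{\ell,|z-z'|\}$ in the same way, we get
\begin{equation}\label{eq:holder}
|y(z)-y(z')|\lesssim|z-z'|^\alpha+\tau\qquad\text{if }d(z)\geq1\text{ and }|z-z'|\leq1/100.
\end{equation}
By \eqref{eq:y}, there is a level $t=m(1)+C\tau$ such that $y\leq t$ on $\{1/4\leq d\leq1\}$. Define $\Phi:=\max\{y-t,0\}$ on $\{d>1\}$ and $\Phi:=0$ elsewhere. This is a Lipschitz function on $\C$. Fix $x$ with $1<d(x)\leq2$. Since we can replace $v$ by $-v$, it suffices to bound $\Phi(x)$ by a constant times a positive power of $\tau$.

Let $s\geq2$ and $W:=B(x,3s)\cap\{d>1/2\}$. Lemma~\ref{lem:decay} on disks of radius $1/20$ shows that
\begin{equation}\label{eq:total}
\int_W\bigl(1+|X|^2+Z^2\bigr)\lesssim s^2.
\end{equation}
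We write $A\approx B$ if $|A-B|\lesssim\tau s^2$. A scalar or vector function $\omega$ is called \textit{slow} if it vanishes outside $B(x,2s)\cap\{d>1\}$ and satisfies $|\omega|\lesssim1$ and $\Lip(\omega)\lesssim\tau/\ell$. For such a function,
\begin{equation}\label{eq:slow}
|j*\omega-\omega|+|k*\omega-\omega|\lesssim\tau\mathbf 1_W,\qquad|j*(\omega X)-\omega\,(j*X)|\lesssim\tau Z\mathbf 1_W.
\end{equation}
We define a vector field $Y$ and a function $\Theta\geq0$ by
\begin{align*}
Y&:=X,&\Theta^2&:=j*|j*X|^2&&\text{if }y=p,\\
Y&:=S^TX,&\Theta^2&:=k*|X|^2-j*|j*X|^2=j*\bigl(j*|X|^2-|j*X|^2\bigr)&&\text{if }y=q.
\end{align*}

\textit{Step 1: We have $|\nabla y|+|k*Y|\lesssim\Theta+\tau Z$ on $W$.}

Lemma~\ref{lem:consistency} with $\psi=k(z-\cdot)$, applied to $v$ and to $\chi v$, gives
\begin{equation}\label{eq:commute}
|\nabla p-k*X|+|\nabla q-k*(SX)|\lesssim(h/\ell)Z\leq\tau Z.
\end{equation}
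For $y=p$, the claim follows from Jensen's inequality.

For $y=q$, let $d(z)\geq1/4$ and let $\xi$ be a unit vector. Apply Lemma~\ref{lem:consistency} to $\psi=j(z-\cdot)$ and to the function $f\in\Fo$ given at interior vertices by $f(z')=\chi(z')\,\xi\cdot z'$. Near $z$ we have $\nL f=S\xi$ and $|\bar f|\leq h$. Hence $|j*S|(z)\lesssim h/\ell$. Subtracting the constant vector $(j*X)(z)$ from $X$ and using the Cauchy--Schwarz inequality, we find at $z$ that
\[|j*(SX)|+|j*(S^TX)|\lesssim\bigl(j*|X|^2-|j*X|^2\bigr)^{1/2}+\tau\,j*|X|.\]
Now convolve with $j$ once more, and use Jensen's inequality and \eqref{eq:commute}.

\textit{Step 2: We have $\int\omega\,Y\cdot\nabla y\approx\int\omega\,\Theta^2$ for every slow scalar function $\omega$.}

By \eqref{eq:total}, \eqref{eq:slow}, \eqref{eq:commute}, and the symmetry of $j$,
\begin{equation}\label{eq:pcase}
\int\omega X\cdot\nabla p\approx\int\bigl(j*(\omega X)\bigr)\cdot(j*X)\approx\int\omega\,|j*X|^2\approx\int\omega\,\bigl(j*|j*X|^2\bigr).
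\end{equation}
This settles the case $y=p$. For $y=q$, consider the function $f:=v-p-\chi q$ on the vertices. By \eqref{eq:means} and \eqref{eq:fluctuation}, $\|\loc f\|_{z,\ell}\lesssim\ell^2Z(z)$. Squaring and integrating over $z\in W$, we see that the $L^2$-norm of $\loc f$ on the support of $\lambda_\omega$ is $O(\ell s)$. So $\int\lambda_\omega\loc f|X|\lesssim\tau s^2$. Harmonicity, \eqref{eq:leibniz}, and \eqref{eq:y} now give
\[0=a(v,\omega f)\approx\int\omega X\cdot\nL f\approx\int\omega X\cdot(X-\nabla p-S\nabla q).\]
Since $\int\omega|X|^2\approx\int\omega\,(k*|X|^2)$, the claim follows from \eqref{eq:pcase}.

\textit{Step 3: An energy inequality for $\Phi$.}

Let $\eta$ be a smooth cutoff function that is $1$ on $B(x,s)$ and $0$ outside $B(x,2s)$, with $|\nabla\eta|\lesssim1/s$ and $|\nabla^2\eta|\lesssim1$. By \eqref{eq:y}, the functions $\eta^2\Phi$ and $\eta\Phi^2\nabla\eta$ are slow, and $\psi:=\eta^2\Phi^2$ satisfies $\lambda_{\nabla\psi}\lesssim(1+Z/\ell)\mathbf 1_W$. We use $a(v,\psi)=0$ if $y=p$, and $a(v,\chi\psi)=0$ if $y=q$. In both cases,
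\[0=\int Y\cdot\nL\psi\approx\int Y\cdot\nabla\psi=2\int\eta^2\Phi\,Y\cdot\nabla y+2\int\eta\Phi^2\nabla\eta\cdot Y.\]
By Step~2 and \eqref{eq:slow}, this becomes
\[\int\eta^2\Phi\,\Theta^2\approx-\int\eta\Phi^2\nabla\eta\cdot(k*Y).\]
We bound $k*Y$ by Step~1 and absorb $\Theta$ by Young's inequality. Applying Step~1 to $\nabla y$ as well, we arrive at
\begin{equation}\label{eq:degiorgi}
I(s):=\int_{B(x,s)}\bigl|\nabla(\Phi^{3/2})\bigr|^2\lesssim s^{-2}\int_{B(x,2s)\setminus B(x,s)}\Phi^3+\tau s^2\qquad\text{for all }s\geq2.
\end{equation}

\textit{Step 4: Iteration.}

The set $\C\setminus D$ is connected and unbounded, and $d(x)\leq2$. So $\Phi$ has a zero on every circle of radius at least $2$ around $x$. The Poincar\'e inequality on these circles gives
\begin{equation}\label{eq:circles}
s^{-2}\int_{B(x,2s)\setminus B(x,s)}\Phi^3\lesssim I(2s)-I(s).
\end{equation}
Hence $I(s)\leq\theta I(2s)+\tau s^2$ with $\theta=\theta(\phi)<1$. Moreover, $I(s)\lesssim1+\tau s^2$ by \eqref{eq:degiorgi}. Iterating from $s=4$ until $s$ is of order $\tau^{-1/4}$, we obtain $I(4)\lesssim\tau^{\beta'}$ for some $\beta'=\beta'(\phi)>0$. By \eqref{eq:circles} for $s=2$ and the Poincar\'e inequality on $B(x,4)$,
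\[\int_{B(x,4)}\Phi^3\lesssim\tau^{\beta'}.\]
Unless $\Phi(x)\lesssim\tau$, \eqref{eq:holder} shows that $\Phi\geq\Phi(x)/2$ on a disk around $x$ with radius comparable to $\Phi(x)^{1/\alpha}$. Then $\Phi(x)^{3+2/\alpha}\lesssim\tau^{\beta'}$, which completes the proof.
\end{proof}

We can now bound any function whose discrete Laplacian is concentrated near the boundary.

\begin{proposition}\label{prop:stability}
Let $v\in\Fo$, and let $R\geq0$ be a measurable function that vanishes where $d>20h$. If
\[|a(v,f)|\leq h^{-1}\int R\,\loc f\qquad\text{for all }f\in\Fo,\]
then $M_h(v)\lesssim\sup_x\|R\|_{x,h}$.
\end{proposition}

\begin{proof}
We may assume $\sup_x\|R\|_{x,h}=1$. Write $M:=M_h(v)$, which is finite. The function $v$ is discrete harmonic where $d>21h$. For $A\geq\max\{A_0,1\}$, summing Lemma~\ref{lem:layer} over $r=2^nAh$ gives
\[\max\{\sup|p_h|,\sup|q_h|\}\leq m(Ah)+CA^{-\beta}M.\]
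If $d(x)\leq Ah$, Lemma~\ref{lem:poincare} applies to $B(x,2Ah)$ with $c=0$. Thus $m(Ah)\lesssim A\sup_xN_v(x,s)$, where $s:=14Ah$. By \eqref{eq:Mbound},
\begin{equation}\label{eq:absorb}
M\leq CA^{-\beta}M+CA\sup_xN_v(x,s).
\end{equation}
Let $L\geq2$. We use \eqref{eq:caccioppoli} with $c=0$ and with $\eta(z)=\log(Ls/|z-x|)/\log L$, truncated to $[0,1]$. The support of $\lambda_\eta$ meets $O(\log L)$ dyadic annuli around $x$, and each contributes $O(M^2/\log^2L)$ to $\int\lambda_\eta^2\loc v^2$. Furthermore, $\loc{\eta^2v}\lesssim\loc v$, and the support of $\loc{\eta^2v}$ is covered by $O(A^2L^2)$ disks of radius $h$. Hence
\[N_v(x,s)^2\lesssim M^2/\log L+A^2L^2M.\]
Choosing first $A$ and then $L$ large in terms of $\phi$, we deduce from \eqref{eq:absorb} that $M\leq M/2+C\sqrt M$.
\end{proof}

\subsection{The convergence theorem for local means}\label{sec:meanconvergence}

From now on, $h$ is the largest diameter of a face.

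\begin{theorem}\label{th:means}
Let $\Lambda$ be $\phi$-transversal, let $g:\C\to\R$ be Lipschitz, and let $u$ and $U_D$ be the discrete and continuous solutions on $D$. Put $\epsilon:=\Lip(g)\sqrt{h\diam D}$. There is a function $G:\C\to\R$ with $G=g$ on $\partial D$ such that
\[\max_{\overline D}|G-U_D|+h\Lip(G)+M_h(u-G)\lesssim\epsilon.\]
In particular, $h^{-1}\|[u-U_D]\|_{x,h}\lesssim\epsilon$ for every $x\in\C$.
\end{theorem}

\begin{proof}
Normalize $\diam D=\Lip(g)=1$ and write $U=U_D$. By \eqref{eq:beurling} and the interior estimates for harmonic functions,
\[|U-g|\lesssim d^{1/2},\qquad|\nabla U|\lesssim d^{-1/2},\qquad|\nabla^2U|\lesssim d^{-3/2}.\]
Let $G:=g$ where $d\leq h$, let $G:=U$ where $d\geq2h$, and let $G:=g+(d/h-1)(U-g)$ in between. Then $|G-U|\lesssim h^{1/2}$ and $\Lip(G)\lesssim h^{-1/2}$.

The error $v:=u-G\in\Fo$ satisfies $a(v,f)=-a(G,f)$ for all $f\in\Fo$. We split this consistency error according to the distance from the boundary. Let $h_n:=2^nh$ for $n\geq0$. Let $\zeta_n$ be the partition of unity formed by the piecewise linear hat functions of $d$ with nodes $6h_n$, where $\zeta_0=1$ for $d\leq6h$. Define $v_n\in\Fo$ by
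\[a(v_n,f)=-a(G,\zeta_nf)\qquad\text{for all }f\in\Fo.\]
Then $v=\sum_nv_n$, and the sum is finite. We claim that
\begin{equation}\label{eq:scale}
|a(G,\zeta_nf)|\lesssim hh_n^{-3/2}\int|\nL(\zeta_nf)|\lesssim hh_n^{-5/2}\int_{\{d\leq20h_n\}}\bigl([f]+h_n|\nL f|\bigr).
\end{equation}
The second inequality follows from \eqref{eq:leibniz}. For $n=0$, the first follows from the bound on $\Lip(G)$. For $n\geq1$, the function $\zeta_n$ is supported in $\{3h_n\leq d\leq12h_n\}$. Within distance $2h$ of this set we have $G=U$ and $|\nabla^2U|\lesssim h_n^{-3/2}$. By \eqref{eq:leibniz}, we may therefore replace $\nL G$ by $\nabla U$. Apply Lemma~\ref{lem:consistency} to $\zeta_nf$ and the two partial derivatives of $U$, cut off outside the region just described. Up to an error of the claimed size, it turns $\int\nabla U\cdot\nL(\zeta_nf)$ into $-\int\overline{\zeta_nf}\,\Delta U=0$. This proves \eqref{eq:scale}.

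Since $h_n$ is also an upper bound for the diameters of the faces, Proposition~\ref{prop:stability} holds with $h_n$ in place of $h$. By \eqref{eq:scale}, it gives
\[M_{h_n}(v_n)\lesssim hh_n^{-1/2}=2^{-n/2}\sqrt h.\]
Up to a constant, $M_{h_n}(v_n)$ bounds both $N_{v_n}(x,7h_n)$ and the local means of $v_n$ at scale $h_n$. Using \eqref{eq:means} $n$ times and then \eqref{eq:Mbound}, we get $M_h(v_n)\lesssim(n+1)2^{-n/2}\sqrt h$. Summation over $n$ finishes the proof.
\end{proof}

\section{Convergence at the vertices}\label{sec:vertices}

A disk of radius $h$ may contain arbitrarily many faces, and local means do not detect the very small ones. Section~\ref{sec:pointwise} controls these by means of the weighted degree. The main theorems follow in Section~\ref{sec:theorems}, and Section~\ref{sec:example} shows that the weighted degree cannot be ignored.

\subsection{From local means to vertices}\label{sec:pointwise}

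Below the scale $h$, we replace disks by the level sets of the Green's function of an auxiliary network with positive conductances.

\begin{lemma}\label{lem:pointwise}
Let $\Lambda$ be $\phi$-transversal, let $u$ be discrete harmonic at all interior vertices, and let $v\in\Fo$. For every vertex $x$ there is a vertex $x'$ with $|x-x'|\leq h$ such that
\[|u(x)-u(x')|\lesssim N_u(x,4h)\qquad\text{and}\qquad|v(x')|\lesssim\sqrt{K\log(2K)}\,M_h(v).\]
\end{lemma}

\begin{proof}
For a boundary vertex, take $x'=x$. So let $x$ be interior and, by symmetry, black. Give each edge $e$ of $\Gamma$ the conductance $\sigma_e:=|\rho_e|$.

\textit{Step 1: The Green's function.}

Let $T$ consist of the interior black vertices in $B(x,2h)$ and of all vertices that they separate in $\Gamma$ from the boundary. The complement of $T$ in $\Gamma_0$ is connected. Moreover, $T\subset B(x,3h)$. To see this, take a black vertex $b$ with $|b-x|\geq3h$ and follow the ray from $b$ away from $x$ until it hits $\partial D$. The black diagonals of the faces met on the way join $b$ to the boundary, and their endpoints lie outside $B(x,2h)$.

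Let $H\geq0$ vanish outside $T$ and satisfy $\sum_{e=bb'}\sigma_e(H(b)-H(b'))=\mathbf 1_x(b)$ for $b\in T$. Put $A_t:=\{H>t\}$. For $0\leq t<H(x)$, the maximum and minimum principles for $H$ show that $A_t$ and its complement in $\Gamma_0$ are connected. Summing the equation over $A_t$ gives $\sum_{\partial A_t}\sigma_e|\dd H|=1$. Therefore
\begin{equation}\label{eq:coarea}
|\dd H(e)|\leq1/\sigma_e\qquad\text{and}\qquad\sum_{e\in\mathcal E(J)}\sigma_e|\dd H|^2\leq|J|,
\end{equation}
where $\mathcal E(J)$ is the set of edges on which both values of $H$ lie in the interval $J$.

For a white vertex $w$, the black diagonals of the incident faces form a connected graph $\Gamma_w$ with $\sum_{\Gamma_w}1/\sigma_e\leq K$. Each edge belongs to two such graphs. Writing $\osc_w$ for the oscillation on $\Gamma_w$, we have
\begin{equation}\label{eq:osc}
\osc_wH\leq K\qquad\text{and}\qquad(\osc_wf)^2\leq K\sum_{\Gamma_w}\sigma_e|\dd f|^2\quad\text{for every }f.
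\end{equation}

\textit{Step 2: Decay of energy along the level sets.}

Let $F$ be discrete holomorphic, and let $E(t)$ be the sum of $\sigma_e|\dd F|^2$ over the edges with both endpoints in $A_t$. For $0\leq t<H(x)$, the edges dual to $\partial A_t$ form a cycle by ($*$). Let $L_1(t)$ be the sum of $\osc_wF$ over the vertices $w$ of this cycle, and let $L_2(t):=\sum_{\partial A_t}\sigma_e|\dd F|$. Then $L_1(t)$ bounds the oscillation of $F$ on the set of all endpoints of edges in $\partial A_t$. Let $b_0$ be one of these endpoints. Multiply the second equation in \eqref{eq:kirchhoff} by the complex conjugate of $F(b)-F(b_0)$ and sum over $b\in A_t$. Since $\re\rho_e\geq\sigma_e\sin\phi$, we obtain
\[E(t)\lesssim L_1(t)L_2(t).\]

Let $n\geq2$ with $(n+1)K<H(x)$. Put $J:=[nK,(n+1)K]$ and $J':=[(n-1)K,(n+2)K]$, and let $E':=\sum_{\mathcal E(J')}\sigma_e|\dd F|^2$. A white vertex $w$ lies on the cycle for a set of levels of measure at most $\osc_wH$. If one of these levels is in $J$, then all edges of $\Gamma_w$ belong to $\mathcal E(J')$. So \eqref{eq:coarea}, \eqref{eq:osc}, and the Cauchy--Schwarz inequality give
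\[\int_JL_1\lesssim K\sqrt{KE'}\qquad\text{and}\qquad\int_JL_2\leq\sum_{\mathcal E(J')}\sigma_e|\dd F||\dd H|\lesssim\sqrt{KE'}.\]
As $E$ is nonincreasing,
\[E\bigl((n+2)K\bigr)\lesssim\Bigl(\frac1K\int_J\sqrt{L_1L_2}\Bigr)^2\lesssim E'\leq E\bigl((n-2)K\bigr)-E\bigl((n+2)K\bigr).\]
If $(n+1)K\geq H(x)$, the left side is zero. It follows that $E(t)\lesssim\exp(-2\mu t/K)E(0)$ for all $t\geq0$, with $\mu=\mu(\phi)>0$. Now group the edges within $A_t$ by the smaller of their two values of $H$, using intervals of length $K$. By \eqref{eq:coarea},
\begin{equation}\label{eq:variation}
\sum_{e\subset A_t}\sigma_e|\dd H||\dd F|\leq\sum_{n\geq0}\sqrt{2K\,E(t+nK)}\lesssim\exp(-\mu t/K)\sqrt{KE(0)}.
\end{equation}

\textit{Step 3: The choice of $x'$.}

We use the random path associated with a unit flow \cite{LP16}. Start at $x$, always move to a smaller value of $H$ with probability proportional to $\sigma_e|\dd H|$, and stop upon leaving $T$. By conservation of the flow, an edge $e$ is traversed with probability $\sigma_e|\dd H|$. Let $x'$ be the last vertex of the path in $A_t$, or $x'=x$ if $A_t$ is empty.

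The expectation of $|F(x')-F(x)|$ is bounded by \eqref{eq:variation}. We apply this to $F=u+iu^*$, for which $E(0)\lesssim N_u(x,4h)^2$, and to $F(z)=z$, for which $E(0)\lesssim h^2$. For $t=CK\log(2K)$ with $C$ large, we get
\[\mathbb E|u(x')-u(x)|\lesssim N_u(x,4h)\qquad\text{and}\qquad\mathbb E|x'-x|\leq h/4.\]
Let $\eta$ be the $1/h$-Lipschitz cutoff function that is $1$ on $B(x,h)$ and $0$ outside $B(x,2h)$. The function $f:=\eta v$ vanishes at the end of the path, and $\sum_e\sigma_e|\dd f|^2\lesssim a(f,f)\lesssim M_h(v)^2$ by \eqref{eq:leibniz}. All edges of the path after $x'$ lie in $\mathcal E([0,t+K])$. By \eqref{eq:coarea},
\[\mathbb E|f(x')|\leq\sum_{\mathcal E([0,t+K])}\sigma_e|\dd H||\dd f|\lesssim\sqrt{t+K}\,M_h(v).\]
By Markov's inequality, there is a path for which each of the three random variables is at most four times its expectation. For this path, $|x'-x|\leq h$ and hence $f(x')=v(x')$.
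\end{proof}

\subsection{The convergence theorems}\label{sec:theorems}

\begin{theorem}\label{th:main}
Let $\Omega$ be a bounded simply connected domain and $g:\C\to\R$ a Lipschitz function. Let $\Lambda$ be a $\phi$-transversal lattice with largest face diameter $h$ and largest weighted degree $K$. Suppose that the Hausdorff distance between $\partial D$ and $\partial\Omega$ is at most $\delta\leq\diam\Omega$. Then the discrete solution $u$ satisfies
\[|u(x)-U_\Omega(x)|\leq C_\phi\Lip(g)\sqrt{\diam\Omega}\,\Bigl(\sqrt{hK\log(2K)}+\sqrt\delta\Bigr)\]
at every vertex $x\in\overline\Omega$, where $C_\phi$ depends only on $\phi$.
\end{theorem}

\begin{proof}
Take $G$ and $\epsilon$ from Theorem~\ref{th:means}, and apply Lemma~\ref{lem:pointwise} with $v=u-G$. Since $N_u(x,4h)\lesssim M_h(v)+h\Lip(G)\lesssim\epsilon$,
\[|u(x)-U_D(x)|\leq|u(x)-u(x')|+|v(x')|+|G(x')-U_D(x)|\lesssim\sqrt{K\log(2K)}\,\epsilon.\]
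Note that $\diam D\leq3\diam\Omega$. At a point of $\overline D\cap\overline\Omega$ that lies on $\partial D$ or $\partial\Omega$, one of the functions $U_D$, $U_\Omega$ equals $g$. By \eqref{eq:beurling}, the other differs from $g$ by $O(\Lip(g)\sqrt{\delta\diam\Omega})$. The classical maximum principle extends this bound on $U_D-U_\Omega$ to $\overline D\cap\overline\Omega$.
\end{proof}

\begin{remark}
For bounded $K$ the error is $O(\sqrt{h+\delta})$, and this order cannot be improved. Let $\Omega$ be the square $(-1,1)^2$ slit along the real interval $(-1,0]$, and let $g(z)=\max\{\re z,0\}$. Opening the slit by $\sqrt z$ and applying Hopf's lemma shows that $U_\Omega(t)\geq c\sqrt t$ for small $t>0$ and some $c>0$. For $t=1/n$, take the square lattice of step $t$ on $(-1,1)^2\setminus([-1,t]\times[-t,t])$. Then $h+\delta\leq3t$, while $u(t)=t$ at the boundary vertex $t\in\Omega$.
\end{remark}

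\begin{theorem}\label{th:maximum}
On a $\kappa$-uniform lattice, every discrete solution $u$ satisfies
\[\max_{x\in\overline D}|u(x)|\leq C_\kappa\max_{x\in\partial D}|u(x)|,\]
where the maxima are taken over vertices and $C_\kappa$ depends only on $\kappa$.
\end{theorem}

\begin{proof}
Here all constants depend on $\kappa$. Suppose that $|u|\leq1$ on the boundary. Let $G$ agree with $u$ at the boundary vertices and vanish at all others, and put $v:=u-G$ and $R:=|\nL G|$. Then $R$ vanishes where $d>h$. Each face contributes $O(1)$ to $\int R^2$, and each disk of radius $h$ meets $O(1)$ faces, so $\|R\|_{x,h}\lesssim1$. For $f\in\Fo$,
\[|a(v,f)|=|a(G,f)|\leq h^{-1}\int R\,\loc f.\]
Proposition~\ref{prop:stability} gives $M_h(v)\lesssim1$, and therefore $N_u(x,4h)\lesssim1$. By Lemma~\ref{lem:pointwise},
\[|u(x)|\leq|u(x)-u(x')|+|v(x')|+|G(x')|\lesssim1.\qedhere\]
\end{proof}

As in \cite{Sk13}, a sequence of lattices \textit{approximates} $\Omega$ if $h\to0$ and $\delta\to0$, and uniform convergence refers to the vertices in $\overline\Omega$. The next statement is Theorem~1.2 of \cite{Sk13} without the assumption of orthogonality, and with continuous instead of smooth boundary values.

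\begin{corollary}\label{cor:skopenkov}
Let a sequence of $\kappa$-uniform lattices approximate a bounded simply connected domain $\Omega$, and let $g:\C\to\R$ be continuous. Then the discrete solutions converge uniformly to $U_\Omega$.
\end{corollary}

\begin{proof}
On a disk containing $\overline\Omega$ and all the lattices, approximate $g$ within $\varepsilon$ by a Lipschitz function. This changes $U_\Omega$ by at most $\varepsilon$ and, by Theorem~\ref{th:maximum}, the discrete solutions by at most $C_\kappa\varepsilon$. Now apply Theorem~\ref{th:main} and let $\varepsilon\to0$.
\end{proof}

\subsection{A divergent sequence}\label{sec:example}

It is classical that a passive alternating-current network can have a voltage gain greater than one \cite{Ep51}. We realize a cascade of such networks by a lattice with straight edges.

\begin{theorem}\label{th:divergence}
There are a real polynomial $g$ and a sequence of $\frac1{20}$-transversal lattices, contained in and approximating the square $(-1,1)^2$, whose discrete solutions satisfy $\max|u|\to\infty$.
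\end{theorem}

\begin{proof}
Let $\varepsilon>0$ be small and $n\geq2$. Put $r_k:=(-1)^k$. We take the black vertices $\pm1,b_0,\ldots,b_n$ and the white vertices $w_0,\ldots,w_{2n}$, where $b_0:=\frac13+i\varepsilon$, $w_0:=\varepsilon(2+i)$, and
\[b_k:=\frac{r_k}3+\frac{3i\varepsilon}{2\cdot4^k},\qquad w_{2k-1}:=\frac{\varepsilon(17+2i)}{4^k},\qquad w_{2k}:=\frac{\varepsilon(2+i)}{4^k}\qquad(1\leq k\leq n).\]
With the convention $w_{2n+1}:=w_{2n}$, the faces are
\[(b_{k-1},w_{2k-2},b_k,w_{2k-1}),\qquad(-r_k,w_{2k-1},b_k,w_{2k}),\qquad(b_k,w_{2k-2},r_k,w_{2k+1})\qquad(1\leq k\leq n).\]

To see that this is a lattice, stretch the imaginary direction by $4^k/\varepsilon$. Up to errors $O(\varepsilon)$, the points $w_{2k-2},w_{2k-1},w_{2k},w_{2k+1}$ become $4i,2i,i,i/2$, except that the last one is $i$ if $k=n$. The point $b_k$ becomes $r_k/3+3i/2$, and $b_{k-1}$ becomes $-r_k/3+6i$, or $1/3+4i$ if $k=1$. So the first two faces are convex, and $b_k$ lies inside the triangle $w_{2k-2}r_kw_{2k+1}$. If the white vertices are projected to the imaginary axis, the faces tile the hexagon with corners $-1,w_0,b_0,w_1,1,w_{2n}$. For $\varepsilon$ below a bound independent of $k$ and $n$, undoing the projection keeps each face and the hexagon simple and preserves their orientations. Adding winding numbers shows that the faces still tile the hexagon.

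The black diagonals have slope $O(\varepsilon)$. The white diagonals are parallel to $m:=-9+2i$, $m':=15+i$, $15+14i$, or $2+i$. Hence the lattice is $\frac1{20}$-transversal for small $\varepsilon$.

We look for a discrete holomorphic function $F$ with $F(\pm1)=F(w_0)=0$. Write $F_k:=F(b_k)$. The white values can be recovered by summation as soon as the second equation in \eqref{eq:kirchhoff} holds at $b_1,\ldots,b_n$. These are $n$ homogeneous equations for $F_0,\ldots,F_n$. So there is a solution with $\max|F_k|=1$ and with $F_k=1$ for some $k$. For $1\leq k\leq n-1$, the equation at $b_k$ reads, up to errors $O(\varepsilon)$ in the coefficients,
\[\tfrac32m(F_k-F_{k-1})+\tfrac34m'F_k+\tfrac38m(F_k-F_{k+1})+\tfrac32\bigl(\tfrac54m+m'\bigr)F_k=0.\]
Since $5m+3m'=13i$, this means
\[F_{k-1}=\Bigl(\frac{13i}{2m}+O(\varepsilon)\Bigr)F_k-\Bigl(\frac14+O(\varepsilon)\Bigr)F_{k+1}.\]
We have $13/(2\sqrt{85})+1/4<0.96$. So we can fix $\varepsilon$, independently of $n$, such that $|F_{k-1}|\leq\theta\max\{|F_k|,|F_{k+1}|\}$ with $\theta=0.97$. Downward induction gives $|F_k|\leq\theta^{(n-1-k)/2}$. The differences of $F$ between $w_{2k-2}$, $w_{2k-1}$, and $w_{2k}$ are therefore $O(4^{-k}\theta^{(n-k)/2})$, and their sum over $k$ is $O(\theta^{n/2})$. Thus $\re F$ is a discrete harmonic function that takes the value $1$ and is $O(\theta^{n/2})$ at all six corners.

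For a large integer $\nu$, take the square lattice of step $1/\nu$ on $[-1+5/\nu,1-5/\nu]^2$. The hexagon lies on one side of the line through $-1$ and $w_0$ and meets it only in this edge. Along this edge, we attach a similar copy of our lattice from outside to a boundary edge of the square lattice. The six corners are boundary vertices of the union, so the discrete solution inside the hexagon is determined by its values there.

The mutual distances of the corners are bounded below independently of $n$. The six values of $\re F$ can therefore be interpolated by a real polynomial of degree at most five whose coefficients tend to zero as $n\to\infty$, for fixed $\nu$. By linearity, if $n=n(\nu)$ is large enough, some monomial of degree at most five has a discrete solution with $\max|u|\geq\nu$. One of these finitely many monomials occurs for infinitely many $\nu$, and we take it as $g$.
\end{proof}

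\begin{remark}
Bounding the ratios of diagonals without bounding the degrees does not help. In the example, each black diagonal lies inside its face. Subdivide it into pieces comparable in length to the white diagonal, and join the new vertices to both white vertices. The function $F$ extends linearly along the subdivided diagonals, and the proof is unchanged. The new faces may share two edges, which is allowed here and in \cite{GJN20}, but not in \cite{Sk13}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{th:main} and Corollary~\ref{cor:skopenkov} solve Problem~5.9(1) of \cite{Sk13}. Since Theorem~\ref{th:main} needs no uniformity, it also covers nonorthogonal adaptive meshes of bounded weighted degree, in the direction of Problem~5.9(2). The two geometric assumptions have separate roles. Transversality of the diagonals controls the consistency error, and with it all scales above the mesh size. The weighted degree matters only below that scale, and Theorem~\ref{th:divergence} shows that it cannot be dropped there.

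Several questions remain. We do not know the optimal dependence on $K$ in Theorem~\ref{th:main}. For orthogonal diagonals, no bound on $K$ is needed \cite{GJN20,Pe25}, whereas our example uses nonconvex faces and a small angle $\phi$. It would be interesting to know whether divergence can occur for convex faces, or for $\phi$ close to $\pi/2$. We have also not treated singular boundary values, Green's functions, or other boundary conditions, which form further parts of Skopenkov's problem.

\end{document}
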